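\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\ff{\varphi}
\newcommand\kk{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\CC{\mathbf{C}}
\newcommand\ZZ{\mathbf{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Free cumulants of products in all orders and genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express free cumulants with products as arguments through the
cumulants of the factors, in every order and every genus, for complex and
for real cumulants. The formula is also exact at finite matrix size, and
the arguments may contain traces. For complex cumulants it was known in
genus zero up to order three. As an application we extend the basic
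theorems on $R$-diagonal elements to all orders, and we determine the
higher order cumulants of their powers.
\end{abstract}
\maketitle

\section*{Introduction}

Voiculescu's free probability theory \cite{VDN} describes the expected
traces of large random matrices, and Speicher's free cumulants \cite{S1}
turn this description into combinatorics of non-crossing partitions.
Finer questions about random matrices have led to finer cumulants:
\begin{itemize}
\item
the joint fluctuations of $r$ traces are governed by the free cumulants of
order $r$ of Collins, Mingo, \'Sniady and Speicher \cite{CMSS};
\item
the corrections in powers of the inverse matrix size are governed by the
cumulants of higher genus of Borot, Charbonnier, Garcia-Failde, Leid and
Shadrin \cite{BCGLS}, and there are also exact cumulants at finite size
\cite{CC,CMSS};
\item
orthogonally invariant matrices require real cumulants, in which
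transposes and non-orientable diagrams occur \cite{CC,R,CM}.
\end{itemize}

All these cumulants are multilinear, so sums of variables cause no
difficulty. To work with products one needs a rule that expands a cumulant
of products into cumulants of the single factors. For classical cumulants
the rule is that of Leonov and Shiryaev \cite{LS}, and for free cumulants
it is the main theorem of Krawczyk and Speicher \cite{KS}. Mingo, Speicher
and Tan \cite{MST} proved the second order version. They found that the
lattice condition of \cite{KS} has to be replaced by the condition that a
Kreweras complement separates the ends of the products. Arizmendi, Munoz
George and Sigarreta \cite{AMS} reached the third order, using a
classification of the planar diagrams on three circles. These results
concern genus zero and the complex case. In the real case, C\'ebron and
Mingo \cite{CM} proved a product formula for infinitesimal cumulants, that
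is, for one trace and the first correction in the inverse size. We know of
no earlier formula for general order or genus.

Here we prove one identity, Theorem \ref{main}, which holds in all orders
and all genera, in the complex and in the real case, and at finite size.
Its arguments may be trace monomials such as $a_1a_2\tr(a_3a_4)$. By
Procesi's theorem \cite{P}, such expressions span all polynomial maps of
matrices that commute with conjugation. The identity uses neither
multiplicativity nor traciality of the moments, so it contains the theorem
of \cite{KS} in its full non-tracial form. For ordinary products in genus
zero it says that the formula of \cite{MST,AMS} is true in every order.

The proof needs no classification of diagrams. We contract each diagram on
the factors to a diagram on the products, and we check that the genus is
additive under this contraction. Several ingredients are familiar. The
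contraction is the partial trace of Brauer diagrams; for permutations it
amounts to deleting points from cycles, as in \cite{KOV}. Comparing two
moment expansions and appealing to uniqueness is in the spirit of
Speicher's proof \cite{S2} of the first order formula. Lehner \cite{L}
derived product formulas for exchangeability systems from \cite{LS}, and
the advantage of keeping all genera is stressed in \cite{BCGLS}.

We then turn to the $R$-diagonal elements of Nica and Speicher \cite{NS},
which were the main application in \cite{KS}. Their stability under
multiplication by a free element and the formula for the cumulants of
$aa^*$ were carried to orders two and three in \cite{AM,AMS}. We obtain
both in all orders and genera, together with the characterization by
invariance under a Haar unitary and the formula for a product of two free
$R$-diagonal elements. Powers behave differently. In first order $a^r$ is
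distributed like a product of $r$ free copies of $a$ \cite{HL,KS}, whereas
Arizmendi and Mingo \cite{AM} observed that in second order $a^r$ need not
even be $R$-diagonal. Theorem \ref{powers} gives the correct statement in
all orders: one has to sum over the cyclic rotations of the product,
separately in each trace.

Section 1 sets up a common notation for the various cumulants. Section 2
contains the main theorem and its specializations, and Section 3 the
results on $R$-diagonal elements.

\section{Preliminaries}

We describe permutations and their non-orientable analogues by pairings,
so that the complex and the real case can be treated together.

\subsection{Partitions and wirings.}
1) Let $I$ be a set of $n$ elements, called {\it letters}. Partitions of
$I$ are ordered by refinement. We write $\vee$ for the join in the lattice
of all partitions, $1_I$ or $1_n$ for the partition with one block, and
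$\#\cV$ for the number of blocks of $\cV$.

2) Each letter $i$ has a left {\it leg} $i^-$ and a right leg $i^+$; one
should think of the two indices of a matrix. A {\it wiring} of $I$ is a
partition of the $2n$ legs into pairs, called {\it wires}. It is
{\it oriented} if each wire joins a left leg to a right leg. We identify a
permutation $\pi$ of $I$ with the oriented wiring with wires
$\{i^+,\pi(i)^-\}$. The identity permutation is denoted by $e$. In the
{\it complex case} only oriented wirings are admitted, and in the
{\it real case} all wirings are admitted.

3) The wires of two wirings $p$ and $q$ together form disjoint closed
loops, a common wire giving a loop of length two. Let $\ell(p,q)$ be the
number of these loops of $p\cup q$. We have $\ell(p,q)\le n$, with
equality only for $p=q$. The loops of $p\cup e$ are the {\it cycles} of
$p$. They define a partition $0_p$ of $I$, and we put $\#p:=\#0_p$.

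For permutations $\pi$ and $\gamma$, the loop of $\pi\cup\gamma$ through
$i^+$ continues to $\gamma(i)^-$ and then to $(\pi^{-1}\gamma(i))^+$. So
the loops correspond to the cycles of $\pi^{-1}\gamma$, and
$\ell(\pi,\gamma)=\#(\pi^{-1}\gamma)$.

4) Let $\cD(I)$ be the set of pairs $(\cV,p)$ where $p$ is an admitted
wiring and $\cV\ge 0_p$ is a partition. In the complex case these are the
partitioned permutations of \cite{CMSS}. As there, the {\it length} is
$$|(\cV,p)|:=n+\#p-2\#\cV.$$
The {\it defect} of $(\cV,p)$ with respect to a wiring $q$ is
\begin{equation}\label{defect}
\delta(\cV,p;q):=|(\cV,p)|-\ell(p,q)-\#q+2\#(\cV\vee 0_q).
\end{equation}
Equivalently,
\begin{equation}\label{defect2}
\delta(\cV,p;q)=|(\cV,p)|+\bigl(n-\ell(p,q)\bigr)-|(\cV\vee 0_q,q)|.
\end{equation}
In particular $\delta(\cV,p;p)=0$. We call $(\cV,p)$ {\it planar} with
respect to $q$ if its defect is zero.

5) The wires of $e$, $p$ and $q$ form a cubic graph on the $2n$ legs. By
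gluing a disc into every loop of $e\cup p$, of $e\cup q$ and of $p\cup q$
we get a closed surface $\Sigma$. Its components correspond to the blocks
of $0_p\vee 0_q$. Let $\Gamma$ be the bipartite graph whose vertices are
the components of $\Sigma$ and the blocks of $\cV$, and in which each
cycle of $p$ gives an edge between the component and the block that
contain it. The components of $\Gamma$ correspond to the blocks of
$\cV\vee 0_q$.

\subsection{Lemma.}\label{euler}
{\it The defect $\delta(\cV,p;q)$ is non-negative, and it is even if $p$
and $q$ are oriented. It vanishes if and only if all components of
$\Sigma$ are spheres and $\Gamma$ is a forest.}

\begin{proof}
Let $k$ be the number of components of $\Sigma$. The Euler characteristic
of $\Sigma$ and the first Betti number of $\Gamma$ are
$$\chi=2n-3n+\#p+\#q+\ell(p,q),\qquad
b=\#p-\#\cV-k+\#(\cV\vee 0_q).$$
Hence $\delta=(2k-\chi)+2b$. A connected closed surface has Euler
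characteristic at most $2$, with equality only for the sphere. If $p$ and
$q$ are oriented then the cubic graph is bipartite, so $\Sigma$ is
orientable and $\chi$ is even.
\end{proof}

\subsection{Moments and cumulants.}
We use a parameter $\hbar$ in one of three ways:
\begin{itemize}
\item {\it planar:} $\hbar=0$, with $0^0=1$, and functions take values in
$\CC$;
\item {\it formal:} $\hbar$ is an indeterminate, and functions take values
in $\CC[[\hbar]]$;
\item {\it finite size:} $\hbar=1/N$ for a positive integer $N$, and
functions take values in $\CC$.
\end{itemize}
Given any function $\ff$ on $\cD(I)$, we say that $\kk$ is a
{\it cumulant function} for $\ff$ if
\begin{equation}\label{mc}
\ff(\cU,q)=\sum_{\substack{(\cV,p)\in\cD(I)\\ \cV\vee 0_q=\cU}}
\hbar^{\delta(\cV,p;q)}\,\kk(\cV,p)
\qquad\text{for all }(\cU,q)\in\cD(I).
\end{equation}

\subsection{Lemma.}\label{unique}
{\it Every $\ff$ has exactly one cumulant function in the planar case, in
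the formal case, and at finite size if $N\ge n$.}

\begin{proof}
Consider the matrix of the system (\ref{mc}) at $\hbar=0$. Its diagonal
entries are $1$. An off-diagonal term has $p\ne q$, and (\ref{defect2})
then shows that it can be non-zero only if $|(\cV,p)|<|(\cU,q)|$. So the
matrix is unitriangular, which settles the first two cases.

For $\hbar=1/N$ the matrix is block triangular with respect to the order
$\cV\le\cU$. Up to invertible diagonal factors, each diagonal block is a
principal submatrix of $(N^{\ell(p,q)})_{p,q}$. This is the Gram matrix of
the vectors $v_p\in(\CC^N)^{\otimes 2n}$, where $v_p$ is the sum of the
standard basis tensors whose indices agree along each wire of $p$. If
$N\ge n$ we can give distinct indices to the wires of $p$, and the
resulting basis tensor occurs in no other $v_q$. So the $v_p$ are linearly
independent.
\end{proof}

\subsection{Probability spaces of higher order.}
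1) Let $\cA$ be a unital algebra with multilinear functionals $\ff_r$ on
$\cA^r$, $r\ge1$, which are symmetric and tracial in each argument. In the
real case $\cA$ also carries a linear involutive anti-automorphism
$a\mapsto a^T$, and $\ff_r$ is invariant under transposition of any one
argument. The model is an algebra of $N\times N$ random matrices with
$$\ff_r(X_1,\dots,X_r)=N^{r-2}\,\mathrm{C}_r(\Tr X_1,\dots,\Tr X_r),$$
where $\mathrm{C}_r$ is the classical cumulant.

2) Let $a_i\in\cA$, $i\in I$. Going around a cycle of a wiring $q$, we
read $a_i$ if we pass from $i^-$ to $i^+$, and $a_i^T$ if we pass from
$i^+$ to $i^-$. Cycles of oriented wirings are read in the direction that
produces no transposes. For a block of $\cU$ containing $r$ cycles we
apply $\ff_r$ to the $r$ words so obtained. The product over all blocks is
the {\it moment} $\ff(\cU,q)[a_1,\dots,a_n]$. The corresponding solution
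of (\ref{mc}) gives the {\it free cumulants} $\kk(\cV,p)[a_1,\dots,a_n]$.

3) For fixed $\cU_0$, the equations (\ref{mc}) with $\cU\le\cU_0$ form the
tensor product of the systems for the blocks of $\cU_0$, because the
defect is additive over these blocks. By uniqueness, $\kk(\cV,p)$ is
therefore the product of the $\kk(1_V,p|_V)$ over the blocks $V$ of $\cV$.
Uniqueness also shows that $\kk(1_n,p)$ is multilinear and depends only on
the cyclic words read along $p$. If these have lengths $n_1,\dots,n_r$, we
write it as $\kk_{n_1,\dots,n_r}$, with the words separated by semicolons,
and call it a cumulant of {\it order} $r$.

\subsection{Remarks.}
1) In the complex planar case, (\ref{defect2}) shows that (\ref{mc}) is
the relation $\ff=\kk*\zeta$ which defines the higher order free cumulants
in \cite[Definition 7.4]{CMSS}. In the complex formal case, multiplying
each function by $\hbar$ to the power of the length turns (\ref{mc}) into
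the extended convolution of \cite{BCGLS}. The coefficient of $\hbar^{2g}$
in $\kk$ is their cumulant of genus $g$.

2) Suppose that random matrices are jointly invariant under unitary
conjugation (complex case) or orthogonal conjugation (real case). The
classical cumulant of their entries is then a linear combination of the
tensors $v_p$, and the coefficient of $v_p$ is
$\hbar^{|(1_n,p)|}\kk(1_n,p)$. Compare \cite[Section 4]{CMSS} and, for
real matrices, \cite{CC,R}. We shall not use this interpretation in the
proofs.

\section{Main combinatorial result}

To multiply two matrices is to join a leg of the first to a leg of the
second, and a trace is formed in the same way. So a family of arguments
built from products and traces is described by a partial wiring.

\subsection{Notation.}\label{notation}
1) Let $J$ be a set of $m$ elements, and let $\sigma=\{I_j\mid j\in J\}$
be a partition of $I$. Let $s$ be a set of disjoint wires, each joining
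two legs within one $I_j$, which leaves exactly two legs of every $I_j$
free. We identify these two legs with the legs $j^-$ and $j^+$ of $j$. In
the complex case we require that the wires of $s$ are oriented and that
$j^-$ is a left leg.

On $I_j$ the graph $s\cup e$ consists of a path from $j^-$ to $j^+$ and
possibly some loops. Reading the variables $a_i$ along the path and the
loops gives words $w_j$ and $w_{j,1},w_{j,2},\dots$, and the $j$-th
argument is the {\it trace monomial}
$$A_j:=w_j\,\tr(w_{j,1})\tr(w_{j,2})\cdots,$$
where $\tr$ stands for the normalized trace. Let $t$ be the total number
of loops of $s\cup e$. Ordinary products are the case $t=0$.

2) {\it Lifting from $J$ to $I$.} For a partition $\cW$ of $J$, let
$\hat\cW$ be obtained by replacing each $j$ by the letters of $I_j$. For a
wiring $q$ of $J$, let $\hat q:=q\cup s$. Then
\begin{equation}\label{lift}
\#\hat q=\#q+t,\qquad 0_{\hat q}\vee\sigma=\widehat{0_q}.
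\end{equation}
Given a function $\ff$ on $\cD(I)$, the moments of the arguments are
\begin{equation}\label{momA}
\ff^A(\cW,q):=\sum_{\substack{\cU\ge 0_{\hat q}\\ \cU\vee\sigma=\hat\cW}}
\hbar^{2(t+\#\cW-\#\cU)}\,\ff(\cU,\hat q).
\end{equation}
The exponents are non-negative. Indeed, we get $\cU\vee\sigma$ from $\cU$
by at most $t$ mergers, joining each loop of $s\cup e$ to the path in the
same $I_j$.

If $t=0$ then $\sigma\le0_{\hat q}$, so (\ref{momA}) has the single term
$\ff(\hat\cW,\hat q)$. In a probability space this is
$\ff(\cW,q)[A_1,\dots,A_m]$. For random matrices and arbitrary $t$,
(\ref{momA}) is again the moment of the matrices $A_j$. To see this, note
that $N^{2\#\cU-\#\hat q}\ff(\cU,\hat q)$ is a product of classical
cumulants of unnormalized traces. The formula of \cite{LS} says that a
classical cumulant of products is the sum over those partitions of the
factors which connect all the products. Applying it, and including the
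factor $N^{-t}$ from the normalized traces, gives (\ref{momA}).

3) {\it Contracting from $I$ to $J$.} Let $(\cV,p)\in\cD(I)$. The graph
$p\cup s$ consists of $m$ paths, whose ends are the legs of $J$, and of a
number $\lambda(p)$ of loops. Let $\bar p$ be the wiring of $J$ which
pairs the two ends of each path. Let $\bar\cV$ be the partition of $J$
whose lift is $\cV\vee\sigma$.

Each path stays within one block of $\cV\vee\sigma$, so
$\bar\cV\ge0_{\bar p}$. Each path has odd length, so $\bar p$ is oriented
in the complex case. Thus $(\bar\cV,\bar p)\in\cD(J)$. We put
\begin{equation}\label{eps}
\eps(\cV,p):=|(\cV,p)|-|(\bar\cV,\bar p)|+t-\lambda(p).
\end{equation}

\subsection{Theorem.}\label{main}
{\it Consider the complex or the real case, with the notation of
\ref{notation}. Then $\eps(\cV,p)\ge0$ for all $(\cV,p)\in\cD(I)$. If
$\ff$ is any function on $\cD(I)$ and $\kk$ is a cumulant function for
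$\ff$, then
\begin{equation}\label{formula}
\kk^A(\cW,q):=
\sum_{\substack{(\cV,p)\in\cD(I)\\ \bar\cV=\cW,\ \bar p=q}}
\hbar^{\eps(\cV,p)}\,\kk(\cV,p)
\end{equation}
is a cumulant function for $\ff^A$. In the planar case, in the formal
case, and at finite size with $N\ge m$, it is the only one; so
{\rm(\ref{formula})} gives the free cumulants of $A_1,\dots,A_m$.}

\medskip

As an illustration, take $A_1=a_1a_2$ and $A_2=a_3$, so that $s$ is the
single wire $\{1^+,2^-\}$, and take $(\cW,q)=(1_2,e)$. Five of the fifteen
wirings of three letters contract to $e$. In the real case we obtain
\begin{align*}
\kk_{1,1}(a_1a_2;a_3)
&=\kk_{2,1}(a_1,a_2;a_3)+\kk_3(a_1,a_3,a_2)+\kk_3(a_1,a_3^T,a_2)\\
&\quad+\kk_{1,1}(a_1;a_3)\kk_1(a_2)+\kk_1(a_1)\kk_{1,1}(a_2;a_3)\\
&\quad+\hbar\,\kk_{2,1}(a_1,a_2^T;a_3)+\hbar^2\kk_{1,1,1}(a_1;a_2;a_3).
\end{align*}
In the complex case the two terms with a transpose are absent. If moreover
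$\hbar=0$, the four remaining terms are those given by \cite{MST}.

\begin{proof}
{\it Step $1^\circ$: the defect is additive.}
Fix $(\cV,p)\in\cD(I)$ and an admitted wiring $q$ of $J$. Put
$$\cU:=\cV\vee0_{\hat q},\qquad \cW:=\bar\cV\vee0_q.$$
By (\ref{lift}),
\begin{equation}\label{join}
\cU\vee\sigma=(\cV\vee\sigma)\vee(0_{\hat q}\vee\sigma)=\hat\cW.
\end{equation}
A loop of $p\cup\hat q=p\cup s\cup q$ either contains no wire of $q$, and
is then a loop of $p\cup s$, or it alternates between wires of $q$ and
paths of $p\cup s$. The loops of the second kind correspond to the loops
of $\bar p\cup q$. Hence
\begin{equation}\label{loops}
\ell(p,\hat q)=\lambda(p)+\ell(\bar p,q).
\end{equation}
We claim that
\begin{equation}\label{additive}
\delta(\cV,p;\hat q)+2(t+\#\cW-\#\cU)
=\eps(\cV,p)+\delta(\bar\cV,\bar p;q).
\end{equation}
By (\ref{defect}), (\ref{lift}) and (\ref{loops}), the left side equals
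$$|(\cV,p)|-\lambda(p)-\ell(\bar p,q)-\#q+t+2\#\cW.$$
By (\ref{defect}) and (\ref{eps}), so does the right side.

Both terms on the left of (\ref{additive}) are non-negative, by Lemma
\ref{euler} and by \ref{notation}(2). For $q=\bar p$ the last term on the
right vanishes. This proves $\eps(\cV,p)\ge0$.

{\it Step $2^\circ$: regrouping the moments.}
Fix $(\cW,q)\in\cD(J)$ and insert (\ref{mc}) into (\ref{momA}). By
(\ref{join}), a pair $(\cV,p)$ occurs if and only if $\bar\cV\vee0_q=\cW$.
It then occurs once, for $\cU=\cV\vee0_{\hat q}$, and its exponent is the
left side of (\ref{additive}). Therefore
\begin{align*}
\ff^A(\cW,q)
&=\sum_{\substack{(\cV,p)\in\cD(I)\\ \bar\cV\vee0_q=\cW}}
\hbar^{\delta(\bar\cV,\bar p;q)}\,\hbar^{\eps(\cV,p)}\,\kk(\cV,p)\\
&=\sum_{\substack{(\cV',p')\in\cD(J)\\ \cV'\vee0_q=\cW}}
\hbar^{\delta(\cV',p';q)}\,\kk^A(\cV',p'),
\end{align*}
where we collected the terms with $(\bar\cV,\bar p)=(\cV',p')$. All
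exponents are non-negative, so the computation is also valid for
$\hbar=0$. This is the relation (\ref{mc}) for $\ff^A$ and $\kk^A$. The
last assertion follows from Lemma \ref{unique}.
\end{proof}

For ordinary products the theorem takes the form known from orders two and
three. Let $0=i_0<i_1<\dots<i_m=n$ and
$A_j=a_{i_{j-1}+1}\cdots a_{i_j}$, and put $M:=\{i_1,\dots,i_m\}$. For
$\gamma\in S_m$ the lift $\hat\gamma\in S_n$ sends $i$ to $i+1$ if
$i\notin M$, and it sends the last letter of $A_j$ to the first letter of
$A_{\gamma(j)}$. A permutation {\it separates} $M$ if none of its cycles
contains two points of $M$. At finite size we assume $N\ge n$.

\subsection{Corollary.}\label{products}
{\it In the complex case we have, for every $\gamma\in S_m$,
\begin{equation}\label{complex}
\kk(1_m,\gamma)[A_1,\dots,A_m]
=\sum_{\substack{(\cV,\pi):\ \cV\vee0_{\hat\gamma}=1_n\\
\pi^{-1}\hat\gamma\text{ separates }M}}
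\hbar^{\delta(\cV,\pi;\hat\gamma)}\,\kk(\cV,\pi)[a_1,\dots,a_n].
\end{equation}
In the real case we have, for every wiring $q$ of the arguments,
\begin{equation}\label{real}
\kk(1_m,q)[A_1,\dots,A_m]
=\sum_{(\cV,p)}\hbar^{\delta(\cV,p;\hat q)}\,\kk(\cV,p)[a_1,\dots,a_n],
\end{equation}
where the sum is over those $(\cV,p)$ for which $\cV\vee0_{\hat q}=1_n$
and no loop of $p\cup\hat q$ contains two wires of $q$.}

\begin{proof}
We have $\bar p=q$ if and only if every loop of $\bar p\cup q$ contains
just one wire of $q$. By the argument for (\ref{loops}), this means that
no loop of $p\cup\hat q$ contains two wires of $q$.

Suppose that $\bar p=q$, and use the notation of Step $1^\circ$. Then
$\cW=\bar\cV$. Since $t=0$ we have $\sigma\le\cU$, so (\ref{join}) gives
$\cU=\hat\cW$. Thus $\bar\cV=1_m$ is equivalent to
$\cV\vee0_{\hat q}=1_n$, and (\ref{additive}) gives
$\eps(\cV,p)=\delta(\cV,p;\hat q)$. So (\ref{formula}) becomes
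(\ref{real}), with only oriented $p$ in the complex case.

In that case the wires of $\gamma$ are those wires of $\hat\gamma$ which
contain a leg $i^+$ with $i\in M$, and the loops of $\pi\cup\hat\gamma$
are the cycles of $\pi^{-1}\hat\gamma$. This gives (\ref{complex}).
\end{proof}

\subsection{Remarks.}
1) For $\hbar=0$ the sum (\ref{complex}) runs over the non-crossing
partitioned permutations on the circles of $\hat\gamma$ for which
$\pi^{-1}\hat\gamma$ separates $M$. If $\gamma$ has two or three cycles,
this is the main theorem of \cite{MST} or \cite{AMS}, respectively. In a
planar term $\Gamma$ is a tree, so $\#\pi-\#\cV\le\#\gamma-1$. Hence only
cumulants of order at most $\#\gamma$ occur, and only
$\ff_1,\dots,\ff_{\#\gamma}$ need to be given.

In the formal case write $\kk=\sum_g\hbar^{2g}\kk^{[g]}$, where $g$ may be
a half-integer. Then (\ref{complex}) and (\ref{real}) express the cumulant
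of genus $g$ of the products as the sum of the terms
$\kk^{[g-\delta/2]}(\cV,p)$ with $\delta\le2g$.

2) Let us recover \cite[Theorem 2.2]{KS} for a functional $\ff$ which need
not be a trace. Take the complex planar case and let
$\gamma_n=(1,\dots,n)$. By Biane's characterization \cite{B}, the pairs
which are planar with respect to $\gamma_n$ are the $(0_\pi,\pi)$ with
$\pi\in NC(n)$, each block being read increasingly. Define
$\ff(0_\tau,\tau):=\ff_\tau[a_1,\dots,a_n]$ for $\tau\in NC(n)$, and
define $\ff$ arbitrarily elsewhere. On these pairs (\ref{mc}) is the usual
relation $\ff_\tau=\sum_{\pi\le\tau}\kk_\pi$, and
$\ff^A(0_\tau,\tau)=\ff_\tau[A_1,\dots,A_m]$ for $\tau\in NC(m)$.

By (\ref{additive}) with $q=\gamma_m$, a pair $(\cV,\pi)$ is planar with
respect to $\gamma_n$ if and only if $\eps(\cV,\pi)=0$ and
$(\bar\cV,\bar\pi)$ is planar with respect to $\gamma_m$. In that case
$\bar\pi$ is the non-crossing partition whose lift is $\pi\vee\sigma$. So
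for $\tau\in NC(m)$ formula (\ref{formula}) reads
$$\kk_\tau[A_1,\dots,A_m]=
\sum_{\substack{\pi\in NC(n)\\ \pi\vee\sigma=\hat\tau}}
\kk_\pi[a_1,\dots,a_n].$$

3) Before rescaling, the argument also applies to tensors. Let each letter
have any number of coloured legs. Admit only wires between legs of equal
colour and, in the complex case, of opposite sign. Let $0_p$ be the
partition generated by the wires of $p$. Give each loop a weight depending
on its colour, and let $w(p,q)$ be the product of the weights of the loops
of $p\cup q$. The unscaled form of (\ref{mc}) is
$$\Phi(\cU,q)=\sum_{\cV\vee0_q=\cU}w(p,q)K(\cV,p).$$
Let $s$ be any set of disjoint admitted wires within the $I_j$, the
remaining legs of $I_j$ being the legs of $j$. Equation (\ref{join}) still
holds, and (\ref{loops}) becomes $w(p,\hat q)=w_s(p)w(\bar p,q)$, where
$w_s(p)$ is the weight of the loops of $p\cup s$. So Step $2^\circ$ shows
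that
$$\Phi^A(\cW,q):=\sum_{\cU\vee\sigma=\hat\cW}\Phi(\cU,\hat q)
\quad\text{and}\quad
K^A(\cW,q):=\sum_{\bar\cV=\cW,\ \bar p=q}w_s(p)K(\cV,p)$$
satisfy the same relation. The limits of such quantities for large tensors
depend on scaling assumptions \cite{CGL,BL}, and we do not treat them.

\section{Applications to $R$-diagonal elements}

In this section we work in the complex case, in a $*$-algebra with tracial
functionals $\ff_r$. The parameter $\hbar$ is zero or formal. So the
results hold in all orders and, except for those on powers, in all genera.

\subsection{Definitions.}
1) Subsets $\cX_1,\dots,\cX_k$ of $\cA$ are {\it free} if
$\kk(1_n,\pi)[a_1,\dots,a_n]=0$ whenever $a_i\in\cX_{c(i)}$ and $c$ is not
constant. Elements are {\it $*$-free} if the sets $\{a,a^*\}$ formed from
them are free. The {\it $*$-distribution} of $a$ is the collection of all
moments, or equivalently of all cumulants, with arguments $a$ and $a^*$.

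2) Consider letters each of which is $a$ or $a^*$. A permutation of them
is {\it alternating} if it sends every $a$ to an $a^*$ and every $a^*$ to
an $a$. We call $a$ {\it $R$-diagonal} if $\kk(1_n,\pi)$ vanishes on such
letters unless $\pi$ is alternating. By multiplicativity the same then
holds for every $\kk(\cV,\pi)$. For $\hbar=0$ and orders up to three this
is the notion of \cite{NS,AM,AMS}. A {\it Haar unitary} is an $R$-diagonal
unitary.

3) The {\it determining function} $\beta^a$ of an $R$-diagonal element is
the multiplicative function on partitioned permutations whose value at
$(1_m,\tau)$, for $\tau$ with cycle lengths $m_1,\dots,m_r$, is
$$\kk_{2m_1,\dots,2m_r}(a,a^*,\dots,a,a^*;\ \dots\ ;a,a^*,\dots,a,a^*).$$
It determines the $*$-distribution of $a$. Rotating each cycle by one
place shows that $\beta^{a^*}=\beta^a$.

\subsection{Proposition.}\label{ax}
{\it If $a$ is $R$-diagonal and $*$-free from $x$, then $ax$ is
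$R$-diagonal.}

\begin{proof}
Expand a cumulant $\kk(1_m,\gamma)$ with arguments $ax$ and $x^*a^*$ by
(\ref{formula}), and consider a non-zero term $(\cV,\pi)$. By freeness and
$R$-diagonality, $\pi$ maps the letters $a^*$ bijectively onto the letters
$a$. The right leg of an $a^*$ is the right leg of an argument $x^*a^*$,
and the left leg of an $a$ is the left leg of an argument $ax$. So these
wires of $\pi$ are wires of $\bar\pi=\gamma$.

Thus $\gamma$ maps the set of arguments $x^*a^*$ onto the set of arguments
$ax$. Being a permutation, it also maps the complement of the first set
onto the complement of the second. Hence $\gamma$ is alternating.
\end{proof}

The next statement says that the cumulants of $aa^*$ arise from $\beta^a$
in the same way as moments arise from cumulants.

\subsection{Proposition.}\label{aa}
{\it If $a$ is $R$-diagonal and $\gamma\in S_m$, then
\begin{equation}\label{aaeq}
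\kk(1_m,\gamma)[aa^*,\dots,aa^*]
=\sum_{(\cW,\tau):\ \cW\vee0_\gamma=1_m}
\hbar^{\delta(\cW,\tau;\gamma)}\,\beta^a(\cW,\tau).
\end{equation}
In particular, the distribution of $aa^*$ determines $\beta^a$.}

\begin{proof}
Call the two letters of the $j$-th argument $j$ and $j^*$, so that
$\hat\gamma(j)=j^*$ and $\hat\gamma(j^*)=\gamma(j)$. Only alternating
$\pi$ contribute to (\ref{complex}). As in the previous proof, such a
$\pi$ satisfies $\bar\pi=\gamma$ if and only if $\pi(j^*)=\gamma(j)$ for
all $j$. The other values are $\pi(j)=\rho(j)^*$, with arbitrary
$\rho\in S_m$.

On the unstarred letters $\pi^2$ acts as $\tau:=\gamma\rho$. Let $\cW$ be
the restriction of $\cV$ to these letters. Then
$(\cV,\pi)\mapsto(\cW,\tau)$ is a bijection onto the partitioned
permutations of $\{1,\dots,m\}$. It preserves the numbers of blocks and of
cycles, and $\kk(\cV,\pi)=\beta^a(\cW,\tau)$. Since $j^*$ lies in the
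block of $\gamma(j)$ both in $\cV$ and in $0_{\hat\gamma}$, the condition
$\cV\vee0_{\hat\gamma}=1_{2m}$ becomes $\cW\vee0_\gamma=1_m$.

Finally, $\pi^{-1}\hat\gamma$ fixes each $j^*$ and acts as
$\rho^{-1}=\tau^{-1}\gamma$ on the unstarred letters. So
$\ell(\pi,\hat\gamma)=m+\ell(\tau,\gamma)$, and therefore
$\delta(\cV,\pi;\hat\gamma)=\delta(\cW,\tau;\gamma)$. This proves
(\ref{aaeq}). By multiplicativity, $\beta^a$ is a cumulant function for
the function $\kk[aa^*,\dots,aa^*]$, and Lemma \ref{unique} gives the last
claim.
\end{proof}

\subsection{Theorem.}
{\it Let $u$ be a Haar unitary which is $*$-free from $x$. Then $x$ is
$R$-diagonal if and only if $x$ and $ux$ have the same $*$-distribution.}

\begin{proof}
By Prop.~\ref{ax}, $ux$ is $R$-diagonal. So if the two $*$-distributions
agree, then $x$ is $R$-diagonal. Conversely, let $x$ be $R$-diagonal. We
have $(ux)^*(ux)=x^*x$, so Prop.~\ref{aa}, applied to $(ux)^*$ and to
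$x^*$, gives $\beta^{(ux)^*}=\beta^{x^*}$. Hence $\beta^{ux}=\beta^x$.
\end{proof}

\subsection{Proposition.}
{\it Let $a$ and $b$ be $R$-diagonal and $*$-free. Then $ab$ is
$R$-diagonal, and for $\gamma\in S_m$ we have
$$\beta^{ab}(1_m,\gamma)=
\sum_{\substack{(\cV,\alpha),\ (\cW,\tau)\\ \cV\vee\cW\vee0_\gamma=1_m}}
\hbar^{d}\,\beta^a(\cV,\alpha)\,\beta^b(\cW,\tau),$$
where
$d=|(\cV,\alpha)|+|(\cW,\tau)|+m-\#(\alpha^{-1}\gamma\tau^{-1})
-|(1_m,\gamma)|$.}

\begin{proof}
The first claim follows from Prop.~\ref{ax}. Apply Corollary
\ref{products} to the cumulant $\beta^{ab}(1_m,\gamma)$. It has $2m$
arguments and $4m$ letters, and the lifted permutation is
$$\eta:\quad a_j\mapsto b_j\mapsto b_j^*\mapsto a_j^*\mapsto
a_{\gamma(j)}.$$
In a non-zero term, $\pi$ sends the letters $a^*$ to letters $a$ and the
letters $b$ to letters $b^*$. These wires use up all legs of the
arguments, so they form $\bar\pi$. The condition on $\bar\pi$ therefore
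reads $\pi(a_j^*)=a_{\gamma(j)}$ and $\pi(b_j)=b_j^*$. The other values
are $\pi(a_j)=a^*_{\rho(j)}$ and $\pi(b_j^*)=b_{\tau(j)}$, with arbitrary
$\rho,\tau\in S_m$. Put $\alpha:=\gamma\rho$.

By freeness, the partition in a non-zero term splits into a partition
$\cV\ge0_\alpha$ coming from $a$ and a partition $\cW\ge0_\tau$ coming
from $b$. The cumulant is $\beta^a(\cV,\alpha)\beta^b(\cW,\tau)$, and the
connectivity condition is $\cV\vee\cW\vee0_\gamma=1_m$. The permutation
$\pi^{-1}\eta$ fixes all $b_j$ and $a_j^*$, and it maps
$a_j\mapsto b^*_{\tau^{-1}(j)}\mapsto a_{\rho^{-1}\tau^{-1}(j)}$. So it
has $2m+\#(\alpha^{-1}\gamma\tau^{-1})$ cycles. Substituting this into
(\ref{defect}) gives the exponent $d$.
\end{proof}

We come to powers. The first order result of \cite{HL} and
\cite[Prop.~3.13]{KS} compares $a^r$ with one product of free copies of
$a$. With several traces, all cyclic rotations of that product take part.

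\subsection{Theorem.}\label{powers}
{\it Let $\hbar=0$, let $a$ be $R$-diagonal, and let $r\ge1$. Let $a_k$,
$k\in\ZZ/r\ZZ$, be $*$-free elements with the same $*$-distribution as
$a$, and put $b_k:=a_{k+1}a_{k+2}\cdots a_{k+r}$. Then for all
$\gamma\in S_m$ and $\nu_1,\dots,\nu_m\in\{1,*\}$ we have
\begin{equation}\label{poweq}
\kk(1_m,\gamma)\bigl[(a^r)^{\nu_1},\dots,(a^r)^{\nu_m}\bigr]
=\frac1r\sum_h
\kk(1_m,\gamma)\bigl[b_{h(1)}^{\nu_1},\dots,b_{h(m)}^{\nu_m}\bigr],
\end{equation}
where $h$ runs over the maps $\{1,\dots,m\}\to\ZZ/r\ZZ$ that are constant
on the cycles of $\gamma$. The same identity holds with $\ff$ in place of
$\kk$.}

\begin{proof}
Expand all cumulants in (\ref{poweq}) by (\ref{complex}), or all moments
by (\ref{mc}). Every expansion runs over the same set of planar pairs
$(\cV,\pi)$ with $\cV\vee0_{\hat\gamma}=1_{mr}$, and only those $\pi$
contribute which alternate between starred and unstarred letters. Fix such
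a pair.

For given $h$, say that the letters $a_k$ and $a_k^*$ have {\it colour}
$k$. The term of $(\cV,\pi)$ belonging to $h$ equals the term on the left
if every block of $\cV$ has a single colour. Otherwise it vanishes by
freeness. So it suffices to show that exactly $r$ maps $h$ give every
block a single colour.

Call a map $H$ from the legs to $\ZZ/r\ZZ$ a {\it height function} if it
is constant on each wire of $\hat\gamma$ and
\begin{equation}\label{height}
H(i^+)-H(i^-)=
\begin{cases}
+1&\text{if the letter $i$ is unstarred,}\\
-1&\text{if the letter $i$ is starred.}
\end{cases}
\end{equation}
Along one argument the height changes by $\pm r=0$. So height functions
correspond bijectively to the maps $h$, where $h(j)$ is the height of the
left leg of the $j$-th argument. Under this correspondence the left and
right legs of $a_k$ have heights $k-1$ and $k$, and those of $a_k^*$ have
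heights $k$ and $k-1$. As $\pi$ is alternating, all its cycles have a
single colour if and only if $H$ is also constant on each wire of $\pi$.

On the cubic graph $e\cup\pi\cup\hat\gamma$, prescribe the increments
(\ref{height}) along the wires of $e$, and the increment zero along all
other wires. They sum to zero around each disc of $\Sigma$. For the loops
of $e\cup\hat\gamma$ this holds because each argument contributes $\pm r$.
For those of $e\cup\pi$ it holds because $\pi$ is alternating, and for
those of $\pi\cup\hat\gamma$ it is trivial. By Lemma \ref{euler} all
components of $\Sigma$ are spheres, hence simply connected. So there is a
function $H$ with these increments, and it is unique up to one additive
constant on each component. Changing such a constant shifts the colours of
all cycles of $\pi$ in that component by the same amount.

It remains to choose the constants so that cycles in the same block of
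$\cV$ get the same colour. The graph $\Gamma$ is connected, so by Lemma
\ref{euler} it is a tree. Choose the constant on one component, in any of
$r$ ways. This fixes the colours of the adjacent blocks, these fix the
constants on the next components, and so on. Since $\Gamma$ is a tree,
every component is reached exactly once. So there are exactly $r$
solutions.
\end{proof}

\subsection{Remarks.}
1) If $\gamma$ has one cycle, the $r$ terms in (\ref{poweq}) are equal,
and we recover the tracial first order result. For two cycles we get, for
example,
$$\kk_{1,1}(a^r;a^{*r})=(r-1)\,\ff_1(aa^*)^r.$$
Indeed, in the expansion of $\kk_{1,1}(b_k;b_l^*)$ only the permutation
which pairs each $a_i$ with $a_i^*$ can contribute, with $\cV=0_\pi$. The
loops of $\pi\cup\hat\gamma$ are then the $r$ level sets of the height
function, so the pair is planar. The two wires of $\gamma$ have heights
$k$ and $l$, so they lie on different loops exactly when $k\ne l$. Each of
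these $r(r-1)$ choices contributes $\kk_2(a,a^*)^r=\ff_1(aa^*)^r$.

Thus the failure observed in \cite{AM} is the rule: if $r\ge2$ and
$\ff_1(aa^*)\ne0$, then $a^r$ is never $R$-diagonal of second order.

2) The hypothesis $\hbar=0$ cannot be dropped from Theorem \ref{powers}.
Suppose that the only non-zero cumulants of $a$ are
$\kk_2(a,a^*)=\kk_2(a^*,a)=1$, as for a complex Ginibre matrix. Then
(\ref{mc}) gives $\ff_1(a^2a^{*2})=1+\hbar^2$, whereas
$\ff_1(a_1a_2a_2^*a_1^*)=1$. The additional term is a pairing on the
torus, for which the height function does not exist.

\end{document}
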